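# Decomposition spaces as intersections of warped coorbit spaces: universality and obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holighaus and Voigtlaender showed that the coorbit spaces of warped time-frequency systems are decomposition spaces, and that Besov spaces on $\mathbb R^d$, $d\ge2$, are in general not among them. We prove a converse. Every decomposition space over a structured covering of a connected frequency domain in $\mathbb R^d$ is the intersection of $d+1$ warped coorbit spaces, whose warping functions depend only on the covering. For Besov spaces two explicit warping functions suffice, while some spaces need at least $d$. For $d\neq4$, we also determine when one suffices: this happens exactly when the metric induced by the covering is uniformly contractible and quasi-isometric to $\mathbb R^d$.

## 1. Introduction

A *warped time-frequency system* is built from a diffeomorphism $\Phi\colon D\to\mathbb R^d$ of an open frequency domain and a prototype $0\ne\theta\in C_c^\infty(\mathbb R^d)$. Its elements are
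$$
g_{y,\omega}=(\mathcal F^{-1}g_\omega)(\cdot-y),\qquad g_\omega=|\det \mathrm D\Phi(\omega)|^{1/2}\,\theta(\Phi(\cdot)-\Phi(\omega)),\qquad (y,\omega)\in\mathbb R^d\times D .
$$
These systems are continuous tight frames [11, 13]. Measuring the transform $V_{\theta,\Phi}f(y,\omega)=\langle f,g_{y,\omega}\rangle$ in a weighted mixed Lebesgue space gives the *warped coorbit spaces* $\operatorname{Co}(\Phi,L^{p,q}_\kappa)$. They do not depend on $\theta$, and they can be discretized by sampling the transform.

The *decomposition spaces* of Feichtinger and Gröbner [7] start instead from a covering $\mathcal Q=(Q_i)_{i\in I}$ of $D$ with a partition of unity $(\varphi_i)$. Their norm is
$$
\|f\|_{\mathcal D(\mathcal Q,L^p,\ell^q_u)}=\big\|\big(u_i\,\|\mathcal F^{-1}(\varphi_i\widehat f\,)\|_{L^p}\big)_{i\in I}\big\|_{\ell^q}.
$$
They include isotropic and anisotropic Besov spaces [5], $\alpha$-modulation spaces, and curvelet, shearlet and wave packet smoothness spaces [2, 3, 19].

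Holighaus and Voigtlaender [12] proved that each warped coorbit space is a decomposition space. They recovered $\alpha$-modulation spaces and spaces of dominating mixed smoothness in this way. They also showed that no inhomogeneous Besov space with $(p,q)\ne(2,2)$ arises when $d\ge2$, because the dyadic covering has the wrong growth. This raises the question of how much of decomposition space theory can be reached by warping. We show that the obstruction disappears once a bounded number of warping functions is allowed.

### 1.1. Main results

We work with *regular* coverings (Definition 2.2). This class contains all structured coverings and the coverings behind the examples above. Since $D$ need not be diffeomorphic to $\mathbb R^d$, we allow warping functions on subdomains.

**Definition 1.1.** Let $X$ be a decomposition space with frequency domain $D$, and let $X_j$ be finitely many decomposition spaces whose frequency domains $D_j$ have union $D$. We write $X=\bigcap_jX_j$ if
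$$
\|f\|_X\asymp\sum_j\|f|_{D_j}\|_{X_j}
$$
for all $f$ with $\widehat f\in\mathcal D'(D)$, where both sides may be infinite. Here $f|_{D_j}$ is obtained by restricting $\widehat f$ to $D_j$.

If all $D_j$ equal $D$, this is the usual intersection. Our central result is proved in Section 4.

**Theorem 1.** *Let $\mathcal Q$ be a regular covering of a connected open set $D\subset\mathbb R^d$. There are warping functions $\Phi_j\colon D_j\to\mathbb R^d$, $j=0,\dots,d$, with the following property. For all $p,q\in[1,\infty]$ and every $\mathcal Q$-moderate weight $u$, there are compatible weights $\kappa_j$ such that*
$$
\mathcal D(\mathcal Q,L^p,\ell^q_u)=\bigcap_{j=0}^d\operatorname{Co}(\Phi_j,L^{p,q}_{\kappa_j}).
$$
*If $D$ is diffeomorphic to $\mathbb R^d$, one can take $D_0=\dots=D_d=D$.*

Thus every such space is normed by $d+1$ warped transforms, with an arbitrary prototype. The reason is that one warping function can reproduce any separated family of cells, however their sizes and shapes vary. It must be much finer in between, and a weight that decays away from the chosen cells hides this excess.

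The next result, proved in Sections 4.2 and 5, shows that the number $d+1$ is optimal up to one.

**Theorem 2.** *Let $d\ge2$.*

1. *Every homogeneous or inhomogeneous Besov space on $\mathbb R^d$ with $p,q\in[1,\infty]$ is the intersection of two warped coorbit spaces.*
2. *There are a structured covering $\mathcal Q$ of $\mathbb R^d$ by balls and a $\mathcal Q$-moderate weight $u$ such that, whenever $(p,q)\neq(2,2)$, the space $\mathcal D(\mathcal Q,L^p,\ell^q_u)$ is not an intersection of fewer than $d$ spaces $\operatorname{Co}(\Phi_j,L^{p,q}_{\kappa_j})$.*

A regular covering induces a length metric $\rho$ on $D$, which measures paths in units of the local cell (Section 3). If the sets $Q_i$ are connected, then $(D,\rho)$ is quasi-isometric to their intersection graph. A metric space is *uniformly contractible* if for each $r$ there is $r'$ such that every ball of radius $r$ contracts to a point inside the concentric ball of radius $r'$. In Section 6 we prove the following.

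**Theorem 3.** *Let $d\ge2$, $d\ne4$, and let $\mathcal Q$ be a regular covering of a connected open set $D\subset\mathbb R^d$. The following are equivalent.*

- *(a) For some $(p,q)\ne(2,2)$ and some moderate $u$, the space $\mathcal D(\mathcal Q,L^p,\ell^q_u)$ equals a space $\operatorname{Co}(\Phi,L^{p,q}_\kappa)$.*
- *(b) There is one warping function $\Phi$ on $D$ such that every $\mathcal D(\mathcal Q,L^p,\ell^q_u)$ equals a space $\operatorname{Co}(\Phi,L^{p,q}_\kappa)$.*
- *(c) $(D,\rho)$ is quasi-isometric to $\mathbb R^d$ and uniformly contractible.*

*For $d=2$, the first condition in (c) implies the second. For $d=4$, we still have (b) $\Rightarrow$ (a) $\Rightarrow$ (c).*

The closest earlier work is [12], whose identification theorem we use throughout. Graph metrics of coverings go back to [7], and Führ and Koch [8] used them to decide when two coverings give the same spaces. The norms in Section 3 are slowly varying in Hörmander's sense [14, Section 1.4]. Splitting a cover into $d+1$ disjoint families is classical in dimension theory, and the lower bound ends with the cup-length argument of Lusternik–Schnirelmann theory.

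For $d\ge5$, the geometric core of (c) $\Rightarrow$ (b), namely the existence of a bi-Lipschitz diffeomorphism onto $\mathbb R^d$, is stated by Attie [1, Theorem 1.2] as a consequence of surgery theory with bounded geometry. Our proof is independent of this. It includes $d=2,3$ and gives the higher derivative bounds that a warping function needs. Its gluing scheme follows Tukia and Väisälä [23]. Lebedeva [20] recently used such a scheme to approximate quasi-isometries of $\mathbb R^d$ by bi-Lipschitz homeomorphisms.

### 1.2. Notation

We write $B_r(x)$ for open Euclidean balls, $B_r=B_r(0)$ and $W_r=(-r,r)^d$. The symbol $[\tau]$ denotes a point of $\mathbb Z^d$ nearest to $\tau$. "Boundedly many" means that the bound does not depend on the location. For a smooth local diffeomorphism $F$, put
$$
\Delta_m(F)(\tau)=\|\mathrm DF(\tau)^{-1}\mathrm D^mF(\tau)\|,\qquad m\ge2 .
$$
This quantity is unchanged if $F$ is followed by an invertible affine map.

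## 2. Preliminaries

### 2.1. Warped time-frequency systems

By a *warping function* we mean a $C^\infty$-diffeomorphism $\Phi\colon D\to\mathbb R^d$ that is $(d+1)$-admissible in the sense of [11, 12]. With $F=\Phi^{-1}$, this requires $\det \mathrm DF>0$ and
$$
\|\mathrm DF(\tau)^{-1}\partial^\alpha \mathrm DF(\tau+\upsilon)\|\le v_0(\upsilon)\qquad(|\alpha|\le d+1)
$$
for a continuous, submultiplicative, radially increasing weight $v_0$. A weight $\kappa$ on $D$ is *compatible* with $\Phi$ if $\kappa\circ F$ is moderate with respect to a weight of the same kind.

**Lemma 2.1.** *If $F\colon\mathbb R^d\to D$ is an orientation-preserving diffeomorphism and $\Delta_2(F),\dots,\Delta_{d+2}(F)$ are bounded, then $F^{-1}$ is a warping function.*

*Proof.* Gronwall's inequality and the bound on $\Delta_2$ give $\|\mathrm DF(\tau)^{-1}\mathrm DF(\tau+\upsilon)\|\le e^{C|\upsilon|}$. Hence $v_0=C'e^{C|\cdot|}$ works. ∎

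### 2.2. Decomposition spaces and coverings

A *decomposition covering* of $D$ is a covering by nonempty open sets $Q_i\subset D$ with two properties. Each set meets boundedly many others, and there is a subordinate partition of unity $\varphi_i\in C_c^\infty(D)$ with $\sup_i\|\mathcal F^{-1}\varphi_i\|_{L^1}<\infty$. A weight $u$ is *$\mathcal Q$-moderate* if $u_i\asymp u_l$ whenever $Q_i\cap Q_l\ne\emptyset$. Young's inequality gives
$$
\|f\|_{\mathcal D(\mathcal Q,L^p,\ell^q_u)}\asymp u_i\|f\|_{L^p}\qquad\text{if }\operatorname{supp}\widehat f\subset Q_i. \tag{2.1}
$$
Two coverings are *weakly equivalent* if each set of either covering meets boundedly many sets of the other.

**Definition 2.2.** A decomposition covering is *regular* if there are $T_i\in\mathrm{GL}(\mathbb R^d)$, $b_i\in\mathbb R^d$ and constants $R,C,\varepsilon>0$ such that:

- (R1) $Q_i\subset b_i+T_iB_R$, and $\|T_i^{-1}T_l\|\le C$ whenever $Q_i\cap Q_l\neq\emptyset$;
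- (R2) every $\xi\in D$ has an index $i(\xi)$ with $\xi+T_{i(\xi)}B_\varepsilon\subset Q_{i(\xi)}$.

For definiteness, $i(\xi)$ is the first such index in a fixed enumeration. Structured coverings [2] and almost structured coverings [24] are regular. We need two known results.

**Theorem 2.3** ([12, Theorem 1 and Section 3]). *Let $\Phi$ be a warping function and $F=\Phi^{-1}$. The sets $P_k=F(B_{\sqrt d}(k))$, $k\in\mathbb Z^d$, form a decomposition covering $\mathcal P_\Phi$ that satisfies (R1) with $T_k=\mathrm DF(k)$. There is $c_\Phi>0$ with*
$$
\xi+\mathrm DF(\Phi(\xi))B_{c_\Phi}\subset F\big(B_{1/2}(\Phi(\xi))\big)\qquad(\xi\in D). \tag{2.2}
$$
*For compatible $\kappa$, we have $\operatorname{Co}(\Phi,L^{p,q}_\kappa)=\mathcal D(\mathcal P_\Phi,L^p,\ell^q_v)$ with $v_k=\kappa(F(k))\det \mathrm DF(k)^{1/q-1/2}$.*

By (2.2), $\mathcal P_\Phi$ is regular. Every $\mathcal P_\Phi$-moderate weight $v$ occurs, since
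$$
\kappa(F(\tau))=v_{[\tau]}\det \mathrm DF([\tau])^{1/2-1/q}
$$
defines a compatible weight. So the warped coorbit spaces of $\Phi$ are exactly the decomposition spaces of $\mathcal P_\Phi$.

**Theorem 2.4** ([24, Theorem 6.9]). *If two decomposition coverings of $D$ satisfy $\mathcal D(\mathcal Q,L^p,\ell^q_u)=\mathcal D(\mathcal P,L^p,\ell^q_v)$ for some $(p,q)\ne(2,2)$, then they are weakly equivalent.*

## 3. The metric and the charts induced by a covering

From now on $D$ is connected and $\mathcal Q$ is regular.

### 3.1. The induced metric

Put
$$
|w|_\xi=|T_{i(\xi)}^{-1}w|,\qquad E(\xi,r)=\{\xi+w:|w|_\xi\le r\},\qquad u(\xi)=u_{i(\xi)} .
$$
Let $\rho(\xi,\eta)$ be the infimum of $\int|\gamma'|_\gamma$ over piecewise smooth paths $\gamma$ from $\xi$ to $\eta$ in $D$. For $\mathcal P_\Phi$, we have $|w|_\xi\asymp|\mathrm D\Phi(\xi)w|$.

**Lemma 3.1.** *Let $u$ be $\mathcal Q$-moderate. There are $c>0$ and $C\ge1$ such that the following hold.*

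1. *We have $E(\xi,c)\subset Q_{i(\xi)}$, and $|\cdot|_\eta\asymp|\cdot|_\xi$ for $\eta\in E(\xi,c)$. For $r\le c$, the set $E(\xi,r)$ lies between the $\rho$-balls about $\xi$ of radii $r/C$ and $Cr$. Closed $\rho$-balls are compact.*
2. *If $\rho(\xi,\eta)\le r$, then $|\cdot|_\eta\le C^{1+r}|\cdot|_\xi$, $|\eta-\xi|_\xi\le C^{1+r}$ and $u(\eta)\le C^{1+r}u(\xi)$. The $r$-neighborhood of any $Q_i$ meets at most $C^{1+r}$ sets of $\mathcal Q$.*
3. *For fixed $r>0$, each $Q_i$ is covered by boundedly many sets $E(\xi,r)$ with $\xi\in Q_i$.*

*Proof.* The first sentence of (1) follows from (R1) and (R2). It implies the comparison of balls, because a path from $\xi$ that leaves $E(\xi,r)$ has length $\gtrsim r$. So $\rho$ is a complete, locally compact length metric, and its closed balls are compact.

A path of length $r$ can be cut into $O(1+r)$ pieces, each inside one set of $\mathcal Q$. Stepping along this chain gives (2). Item (3) holds because $Q_i\subset b_i+T_iB_R$ and $|\cdot|_\xi\asymp|T_i^{-1}\cdot|$ on $Q_i$. ∎

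If the $Q_i$ are connected, (3) shows that their $\rho$-diameters are bounded. Together with the chains just used, this makes $(D,\rho)$ quasi-isometric to the intersection graph.

**Lemma 3.2.** *Weakly equivalent regular coverings induce uniformly equivalent norms.*

*Proof.* Let $|\cdot|'_\xi$ be the norms of the second covering. The connected set $E(\xi,c)$ meets boundedly many of its sets, so any two of these are linked by a chain of bounded length. By (R1), the diameter of $E(\xi,c)$ in the norm $|\cdot|'_\xi$ is bounded. Thus $|\cdot|'_\xi\lesssim|\cdot|_\xi$, and the converse follows by symmetry. ∎

### 3.2. Dyadic charts

We now choose affine charts with only finitely many transition maps. This will make our estimates uniform automatically. Let $\mathcal A$ be the set of maps
$$
\chi(x)=S_\chi(x+m),\qquad S_\chi=\Lambda U,\quad m\in\mathbb Z^d,
$$
where $\Lambda$ is diagonal with entries in $2^{\mathbb Z}$, and $U$ is an upper triangular integer matrix with ones on the diagonal.

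**Lemma 3.3.** *There is a set $\mathcal X\subset\mathcal A$ such that:*

1. *the sets $\chi([0,1]^d)$, $\chi\in\mathcal X$, cover $D$;*
2. *each $\chi(\overline W_2)$ lies in some $E(\xi,c)$, and $|\cdot|_\eta\asymp|S_\chi^{-1}\cdot|$ on it;*
3. *for each $r$, the set $\{\chi^{-1}\chi':\chi,\chi'\in\mathcal X,\ \rho(\chi(0),\chi'(0))\le r\}$ is finite.*

*Proof.* Write a given $T\in\mathrm{GL}(\mathbb R^d)$ as $T'O$, with $O$ orthogonal and $T'$ upper triangular with positive diagonal. Choose $\Lambda$ so that $\Lambda^{-1}T'$ has diagonal entries in $[1,2)$. Integer row operations, applied to the columns from left to right, give $U$ such that all entries of $U^{-1}\Lambda^{-1}T'$ lie in $[0,2)$. For $S=\Lambda U$, both $\|S^{-1}T\|$ and $\|T^{-1}S\|$ are then bounded in terms of $d$.

For each $\xi\in D$, apply this to $T=\varepsilon_0T_{i(\xi)}$ with a small fixed $\varepsilon_0>0$. Choose $m$ so that $\xi\in\chi([0,1]^d)$. The resulting charts satisfy (1) and (2).

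In (3), Lemma 3.1(2) bounds the coefficients of $\chi^{-1}\chi'$ and of its inverse. The linear part $U^{-1}(\Lambda^{-1}\Lambda')U'$ is triangular with diagonal $\Lambda^{-1}\Lambda'$. So this diagonal is bounded below, and its entries lie in $2^{-n}\mathbb Z$ for some $n=n(r)$. All coefficients of $\chi^{-1}\chi'$ then lie in $2^{-n}\mathbb Z$. Being bounded, they take finitely many values. ∎

On $\chi(\overline W_2)$, the metric $\rho$ is uniformly comparable to the Euclidean distance in the chart.

**Definition 3.4.** A family of distinct subsets of $D$ has *finite type* if each member is $\chi(K)$, where $\chi\in\mathcal X$ and $K$ belongs to a fixed finite list of subsets of $W_2$.

By Lemma 3.3(3), such a family is locally finite. Its members within a fixed distance of $\chi(0)$, read in the chart $\chi$, come from a finite list independent of $\chi$. In particular, *pairwise disjoint compact sets that form a family of finite type are uniformly separated in $\rho$.*

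## 4. Decomposition spaces as intersections of warped coorbit spaces

### 4.1. A sufficient condition

We first reduce the problem to geometry. Each warping function should be at least as fine as $\mathcal Q$ everywhere, and at each point one of them should match $\mathcal Q$.

**Proposition 4.1.** *Let $\Phi_j\colon D_j\to\mathbb R^d$ be finitely many warping functions with $D_j\subset D$. Let $\emptyset\ne Z_j\subset D_j$ be sets that cover $D$. Assume that*
$$
|w|_\xi\lesssim|\mathrm D\Phi_j(\xi)w|\ \ (\xi\in D_j),\qquad |w|_\xi\asymp|\mathrm D\Phi_j(\xi)w|\ \ (\xi\in Z_j). \tag{4.1}
$$
*Then for all $p,q\in[1,\infty]$ and every moderate $u$, there are compatible $\kappa_j$ with $\mathcal D(\mathcal Q,L^p,\ell^q_u)=\bigcap_j\operatorname{Co}(\Phi_j,L^{p,q}_{\kappa_j})$.*

*Proof.* Let $F_j=\Phi_j^{-1}$, and let $P_{j,k}$ and $\varphi_{j,k}$ be the sets and the partition of unity of $\mathcal P_{\Phi_j}$. By (4.1), $F_j$ is Lipschitz as a map into $(D,\rho)$. So $P_{j,k}$ meets boundedly many $Q_i$, and $u_i\asymp u(F_j(k))$ for these. With a constant $M$ chosen below, put
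$$
n_j(k)=\operatorname{dist}(k,\Phi_j(Z_j)),\qquad v_{j,k}=u(F_j(k))\,e^{-Mn_j(k)} .
$$
The weight $v_j$ is $\mathcal P_{\Phi_j}$-moderate. By Theorem 2.3, it suffices to show that
$$
\|(u_ia_i)_i\|_{\ell^q}\asymp\sum_j\|(v_{j,k}a_{j,k})_k\|_{\ell^q},
$$
where $a_i=\|\mathcal F^{-1}(\varphi_i\widehat f\,)\|_{L^p}$ and $a_{j,k}=\|\mathcal F^{-1}(\varphi_{j,k}\widehat f\,)\|_{L^p}$. By (2.2) and (4.1), there is $c_1\in(0,c]$ with
$$
E(\xi,c_1)\subset F_j\big(B_{1/2}(\Phi_j(\xi))\big)\qquad(\xi\in Z_j). \tag{4.2}
$$

*Step 1: Counting.* Fix $i$, $j$ and $n\ge1$. Suppose that $P_{j,k}$ meets $Q_i$ and $n_j(k)<n$. Then $|k-\Phi_j(\xi)|<n$ for some $\xi\in Z_j$ within $\rho$-distance $O(n)$ of $Q_i$.

By Lemma 3.1, that neighborhood of $Q_i$ is covered by $e^{O(n)}$ ellipsoids of any fixed small radius. By (4.2), $\Phi_j$ maps the part of $Z_j$ in each such ellipsoid to a set of diameter at most $1$. Hence there are at most $e^{O(n)}$ such $k$. For large $M$, this gives
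$$
\sup_i\sum_{k:\,P_{j,k}\cap Q_i\ne\emptyset}e^{-Mn_j(k)}<\infty. \tag{4.3}
$$

*Step 2: The upper bound for the warped norms.* Young's inequality gives
$$
v_{j,k}a_{j,k}\lesssim e^{-Mn_j(k)}\sum_{i:\,Q_i\cap P_{j,k}\neq\emptyset}u_ia_i .
$$
The matrix on the right has bounded row sums, and bounded column sums by (4.3). So it is bounded on $\ell^q$.

*Step 3: The lower bound.* Cover $Q_i$ by boundedly many sets $E(\xi_m,c_1/2)$ with $\xi_m\in Q_i$. Let $\zeta_m$ be affine copies of one fixed bump function, supported in $E(\xi_m,c_1)$ and equal to $1$ on $E(\xi_m,c_1/2)$. Then
$$
\varphi_i=\sum_m\mu_m,\qquad \mu_m=\varphi_i\,\zeta_m\prod_{l<m}(1-\zeta_l),\qquad\|\mathcal F^{-1}\mu_m\|_{L^1}\lesssim1 .
$$
Choose $j$ with $\xi_m\in Z_j$. By (4.2), $\mu_m$ is supported in $F_j(B_{1/2}(\Phi_j(\xi_m)))$. Hence $\mu_m=\mu_m\sum_k\varphi_{j,k}$, where the sum runs over $|k-\Phi_j(\xi_m)|<\sqrt d+1$. For these $k$, the number $n_j(k)$ is bounded, so $v_{j,k}\asymp u_i$.

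Thus $u_ia_i$ is bounded by a constant times a sum of boundedly many terms $v_{j,k}a_{j,k}$. Each pair $(j,k)$ is used by boundedly many $i$, since $F_j(k)$ is then at bounded distance from $Q_i$. Taking $\ell^q$-norms finishes the proof. ∎

### 4.2. Besov spaces

*Proof of Theorem 2(1).* Let $a=0$ in the homogeneous case and $a=1$ in the inhomogeneous case. The dyadic covering of $D=\{\xi:a+|\xi|>0\}$ is regular, with $|w|_\xi\asymp|w|/(a+|\xi|)$. Define
$$
\Phi_0(\xi)=\Big(\ln|\xi|,\ \frac{(\xi_2,\dots,\xi_d)}{|\xi|+\xi_1}\Big),\qquad \xi\in\mathbb R^d\setminus(-\infty,0]e_1 .
$$
Its inverse is $F_0(s,y)=e^s\sigma(y)$, where $\sigma(y)=(1-|y|^2,2y)/(1+|y|^2)$.

The columns of $\mathrm DF_0$ are orthogonal. The first has length $e^s$, the others have length $2e^s/(1+|y|^2)$, and the determinant is positive. Each higher partial derivative of $F_0$ is either the first column or $e^s\partial^\alpha\sigma$ with $\alpha\ne0$. In the second case, $|\partial^\alpha\sigma(y)|\lesssim(1+|y|)^{-2}$. So all $\Delta_m(F_0)$ are bounded, and $\Phi_0$ is a warping function.

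Moreover, $|\mathrm D\Phi_0(\xi)w|\ge|w|/(2|\xi|)$. The reverse bound holds up to a constant for $\xi_1\ge0$, where $|y|\le1$. Therefore $\Phi_+(\xi)=\Phi_0(\xi+ae_1)$ satisfies (4.1) with $Z_+=\{\xi\in D:\xi_1\ge0\}$. Let $\Phi_-$ be $\Phi_+$ preceded by the rotation by $\pi$ in the $(\xi_1,\xi_2)$-plane. It satisfies (4.1) with the opposite half-space, and Proposition 4.1 applies. ∎

### 4.3. Families of disjoint cells

**Lemma 4.2.** *There are $d+1$ families of orientation-preserving smooth embeddings $e\colon\mathbb R^d\to D$ such that:*

1. *each $e$ equals $\chi\circ e^0$, where $\chi\in\mathcal X$ and $e^0\colon\mathbb R^d\to W_2$ belongs to a finite list;*
2. *within each family, the images are pairwise disjoint;*
3. *the sets $e(B_1)$, taken from all families, cover $D$.*

*Proof.* We prove the following claim by induction on $k\ge-1$, the case $k=-1$ being empty.

*Claim.* Let $S$ be the union of a finite type family of compact convex polytopes $\Pi_n=\chi_n(\Pi_n^0)$ of dimension at most $k$, with $\Pi_n^0\subset[0,1]^d$. Then, for some $\delta>0$, the $\delta$-neighborhood of $S$ is covered by $k+1$ finite type families, each consisting of pairwise disjoint compact convex sets.

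The polytopes $\chi_n^{-1}\Pi_m$ with $\Pi_m\cap\Pi_n\ne\emptyset$ form a finite list. Choose a finite arrangement of hyperplanes such that each of them is a union of relatively open cells of the arrangement. Then $\Pi_n\setminus\bigcup_{m<n}\Pi_m$ is a union of images of such cells under $\chi_n$. This partitions $S$ into a finite type family of relatively open convex polytopes.

Let $S'$ be the union of the closures of the parts of dimension less than $k$ and of the proper faces of the parts of dimension $k$. By induction, $k$ families cover the $\delta'$-neighborhood of $S'$ for some $\delta'>0$.

In each $k$-dimensional part $O$, choose a compact convex set $K_O$ such that $O\setminus K_O$ lies within distance $\delta'/2$ of $S'$. Make this choice once for each model cell. The sets $K_O$ are disjoint and form a family of finite type, so they are uniformly separated. Their closed neighborhoods of a small fixed radius, taken in the charts, are still disjoint. These form the last family, and the claim follows.

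Apply the claim with $k=d$ and $S=D$. By uniform separation, each resulting convex set can be enlarged to a slightly larger open convex set without losing disjointness. A bounded open convex set is diffeomorphic to $\mathbb R^d$. After a dilation of $\mathbb R^d$, the original compact set lies in the image of $B_1$. Choosing these diffeomorphisms once for each model gives the maps $e^0$. ∎

### 4.4. Warping functions that retain a family of cells

The next lemma changes the scale by an arbitrary factor $R$, with bounds that do not depend on $R$. It does so by keeping the radial derivative at least comparable to the square of the tangential one.

**Lemma 4.3.** *Let $0<b<a$. There are orientation-preserving radial diffeomorphisms $\psi_R$ of $\mathbb R^d$, $R\ge1$, with*
$$
\psi_R(\tau)=\tau\ \ (|\tau|\le b),\qquad\psi_R(\tau)=\tau/R\ \ (|\tau|\ge aR),
$$
*and with the following property. For every smooth embedding $e\colon\mathbb R^d\to\mathbb R^d$, every $a'\ge a$ and every $m\ge2$, both $\|\mathrm D\psi_R\|$ and $\Delta_m(e\circ\psi_R)$ are bounded on $\overline B_{a'R}$, uniformly in $R$.*

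*Proof.* Put $\mu=(a+b)/2$. Choose a smooth $\gamma$ on $[0,\infty)$ with $\gamma'>0$, $\gamma(r)=r$ for $r\le b$, and $\gamma(r)=\mu-1/r$ for large $r$. Choose a smooth nondecreasing $\eta$ that equals $0$ on $(-\infty,\mu]$ and $1$ on $[a,\infty)$. Define
$$
\beta_R(r)=(1-\eta(r/R))\,\gamma(r)+\eta(r/R)\,\frac rR,\qquad\psi_R(\tau)=\beta_R(|\tau|)\frac{\tau}{|\tau|}.
$$
On the support of $\eta(r/R)$ we have $r/R\ge\mu>\gamma(r)$. Hence, for $r\ge b$,
$$
\beta_R'(r)\ge(1-\eta(r/R))\,\gamma'(r)+\eta(r/R)/R\gtrsim r^{-2}.
$$
For $b\le r\le a'R$, we also have $|\beta_R^{(m)}(r)|\lesssim r^{-m}$ for all $m\ge0$, and $\beta_R(r)\ge b$. With $r=|\tau|$, it follows that
$$
\|\mathrm D^m\psi_R\|\lesssim r^{-m},\qquad\|(\mathrm D\psi_R)^{-1}\|\lesssim r^2 .
$$
Since $\psi_R$ maps $\overline B_{a'R}$ onto the fixed ball $\overline B_{a'}$, the chain rule gives $\Delta_m(e\circ\psi_R)\lesssim r^{2-m}\lesssim1$. On $B_b$ the map does not depend on $R$. ∎

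**Proposition 4.4.** *Let $(e_n)$ be one of the families in Lemma 4.2. There is a warping function $\Phi\colon D'\to\mathbb R^d$, $D'\subset D$, that satisfies (4.1) with $Z=\bigcup_ne_n(B_1)$. If $D$ is diffeomorphic to $\mathbb R^d$, one can take $D'=D$.*

*Proof.* We shrink the cells, pass to a very fine scale, and then restore the cells with Lemma 4.3.

*Step 1: Placing the cells at different radii.* Take an orientation-preserving smooth embedding $G_0\colon\mathbb R^d\to D$ with dense image. If $D$ is diffeomorphic to $\mathbb R^d$, take it onto $D$. In general, use the complement of a cut locus for a complete Riemannian metric on $D$. This dense set is diffeomorphic to a star-shaped domain, and hence to $\mathbb R^d$.

Choose points $c_n\in G_0^{-1}(e_n(B_1))$ with distinct nonzero norms. The images of the $e_n$ are locally finite, so each ball contains only finitely many $c_n$. Number them by increasing norm. Choose $\delta_n>0$ so small that $G_0(c_n+\delta_n\overline B_4)\subset e_n(\mathbb R^d)$ and that the intervals
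$$
[a_n,b_n]=[\,|c_n|-4\delta_n,\ |c_n|+4\delta_n\,]\subset(0,\infty)
$$
are disjoint. If the family is finite, add further disjoint intervals tending to infinity; nothing will be inserted in those.

By the disc theorem [10, Chapter 8, Theorem 3.1], there is a diffeomorphism $h_n$, compactly supported in $e_n(\mathbb R^d)$, with $h_n(G_0(c_n+\delta_nx))=e_n(x)$ for $|x|\le4$. The supports are disjoint and locally finite, so the $h_n$ combine to a diffeomorphism $h$ of $D$. Put $G=h\circ G_0$ and $D'=G(\mathbb R^d)$. Then
$$
G(c_n+\delta_nx)=e_n(x)\qquad(|x|\le4). \tag{4.4}
$$

*Step 2: Refining the scale.* Let $\psi^n_R$ be the maps of Lemma 4.3 for $(b,a)=(b_n,a_{n+1})$. Given $1\le L_1\le L_2\le\cdots$, define $\psi(\tau)=\tau/L_1$ for $|\tau|\le L_1b_1$, and
$$
\psi(\tau)=\psi^n_{L_{n+1}/L_n}(\tau/L_n)\qquad\text{for }L_na_n\le|\tau|\le L_{n+1}b_{n+1}.
$$
On the overlap $L_na_n\le|\tau|\le L_nb_n$, both formulas give $\tau/L_n$. So $\psi$ is a diffeomorphism of $\mathbb R^d$.

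On the $n$-th annulus, Lemma 4.3 gives
$$
|\mathrm D(G\circ\psi)w|_{G\circ\psi}\le K_{n,1}L_n^{-1}|w|,\qquad\Delta_m(G\circ\psi)\le K_{n,m}L_n^{1-m}.
$$
The constants $K_{n,m}$ do not depend on any of the numbers $L_l$. We may therefore choose
$$
L_n\ge\max\{\delta_n^{-1},K_{n,1},\dots,K_{n,n}\}.
$$
Then $|\mathrm D(G\circ\psi)w|_{G\circ\psi}\lesssim|w|$ on $\mathbb R^d$. Each $\Delta_m(G\circ\psi)$ is at most $1$ outside a compact set, and hence bounded.

*Step 3: Restoring the cells.* Put $z_n=L_nc_n$ and $R_n=\delta_nL_n\ge1$. The balls $\overline B_{4R_n}(z_n)$ are disjoint. On each of them, (4.4) gives
$$
G(\psi(\tau))=e_n\big((\tau-z_n)/R_n\big).
$$
Let $\psi_R$ be the maps of Lemma 4.3 for $(b,a)=(1,3)$. Define
$$
F(\tau)=e_n\big(\psi_{R_n}(\tau-z_n)\big)\quad\text{on }\overline B_{4R_n}(z_n),\qquad F=G\circ\psi\quad\text{elsewhere}.
$$
The two formulas agree for $3R_n\le|\tau-z_n|\le4R_n$. So $F$ is an orientation-preserving diffeomorphism onto $D'$.

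Each $e_n$ is a dyadic chart composed with one of finitely many maps. Lemmas 3.3(2) and 4.3 therefore bound $\Delta_m(F)$ and give $|\mathrm DFw|_F\lesssim|w|$ on these balls, uniformly in $n$. Finally, $F(z_n+x)=e_n(x)$ for $|x|\le1$, so $|\mathrm DFw|_F\asymp|w|$ there. By Lemma 2.1, $\Phi=F^{-1}$ has the required properties. ∎

*Proof of Theorem 1.* Apply Proposition 4.4 to each family of Lemma 4.2, replacing any empty family by a copy of another one. Then apply Proposition 4.1. ∎

## 5. A lower bound for the number of warping functions

We now prove Theorem 2(2). The idea is that bounded parts of a warped covering lie in contractible sets, while a $(d-1)$-torus cannot be covered by fewer than $d$ open sets that contract in it.

Fix a smoothly embedded $(d-1)$-torus $Y\subset\mathbb R^d$ with a bounded open tubular neighborhood $V$. After a dilation, $\operatorname{dist}(Y,\partial V)\ge2$. Let $(Y_m,V_m)$, $m\in\mathbb N$, be translates such that the $V_m$ have mutual distance at least $2$. Put
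$$
b(\xi)=\min\Big\{1,\ \inf_m\big(2^{-m}+\operatorname{dist}(\xi,\partial V_m)\big)\Big\}.
$$
This function is positive and $1$-Lipschitz. It equals $1$ on the open $1$-neighborhood $Y_m'$ of $Y_m$, and it is at most $2^{-m}$ on $\partial V_m$.

Choose a maximal family of disjoint balls $B_{b(\eta_i)/100}(\eta_i)$. The balls $Q_i=B_{b(\eta_i)/2}(\eta_i)$ form a structured covering $\mathcal Q$, and $u_i=b(\eta_i)$ is moderate. Let $X=\mathcal D(\mathcal Q,L^p,\ell^q_u)$. Since $Y_m'$ meets boundedly many $Q_i$, we have, uniformly in $m$,
$$
\|f\|_X\asymp\|f\|_{L^p}\qquad\text{if }\operatorname{supp}\widehat f\subset Y'_m. \tag{5.1}
$$

*Proof of Theorem 2(2).* Suppose that $X=\bigcap_{j=1}^NX_j$, where $X_j=\mathcal D(\mathcal P_{\Phi_j},L^p,\ell^q_{v_j})$. Put $v_j(\xi)=v_{j,[\Phi_j(\xi)]}$ on $D_j$, and $v_j(\xi)=0$ elsewhere. Let $\Omega$ be the dense open set $\mathbb R^d\setminus\bigcup_j\partial D_j$.

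*Step 1: Single frequencies.* Fix $\phi$ with $\widehat\phi\in C_c^\infty(B_1)$ and $\|\phi\|_{L^p}=1$. Put
$$
\phi_{\xi}(x)=\delta^{d/p}e^{2\pi i\langle\xi,x\rangle}\phi(\delta x),
$$
where $\delta$ is always taken sufficiently small. Testing the norm equivalence on $\phi_\xi$ and using (2.1), we obtain
$$
v_j(\xi)\lesssim b(\xi)\ \ (\xi\in D_j),\qquad \max_jv_j(\xi)\ge c_0\ \ (\xi\in\Omega\cap Y'_m), \tag{5.2}
$$
for some $c_0>0$ independent of $m$.

*Step 2: Several frequencies.* Call a finite set *$\varepsilon$-spread* if, for every $j$, its points with $v_j\ge\varepsilon$ have images under $\Phi_j$ at mutual distance at least $3\sqrt d$. We claim that there are $n$ and $\varepsilon$, independent of $m$, such that $\Omega\cap Y_m'$ contains no $\varepsilon$-spread set of $n$ points.

Let $\xi_1,\dots,\xi_n$ form such a set, and consider $f=\sum_l\pm\phi_{\xi_l}(\cdot-x_l)$. If the $x_l$ move far apart, then $\|f\|_{L^p}$ tends to $n^{1/p}$. If all $x_l=0$, the mean of $|f(x)|^2$ over the signs is $n|\phi_0(x)|^2$. By Jensen's inequality, suitable signs then give $\|f\|_{L^p}\ge n^{1/2}$ if $p\ge2$, and $\|f\|_{L^p}\le n^{1/2}$ if $p\le2$. So we can arrange either of the bounds
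$$
\|f\|_{L^p}\gtrsim n^{1/\min(p,2)},\qquad\|f\|_{L^p}\lesssim n^{1/\max(p,2)}. \tag{5.3}
$$
Let $S_j=\{l:v_j(\xi_l)\ge\varepsilon\}$. No set of $\mathcal P_{\Phi_j}$ meets the spectra of two terms with $l\in S_j$. Hence the part of $f$ indexed by $S_j$ has $X_j$-norm comparable to $\|(v_j(\xi_l))_{l\in S_j}\|_{\ell^q}$. Since $(p,q)\ne(2,2)$, one of two cases occurs.

- If $q>\min(p,2)$, take $\varepsilon=1/n$. Then (5.1), (5.2) and the first choice in (5.3) give $n^{1/\min(p,2)}\lesssim n^{1/q}+1$.
- If $q<\max(p,2)$, take $\varepsilon=c_0$. Some $S_j$ has $n'\ge n/N$ elements. Using only these points and the second choice in (5.3), we get $(n')^{1/q}\lesssim(n')^{1/\max(p,2)}$.

Both inequalities fail for large $n$, which proves the claim.

*Step 3: Covering the torus.* Fix $n$ and $\varepsilon$ as in the claim, and take a maximal $\varepsilon$-spread set $\{\xi_l\}\subset\Omega\cap Y_m'$. By maximality, every other point of $\Omega\cap Y_m'$ lies in one of the compact sets
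$$
\Phi_j^{-1}\big(\overline B_{3\sqrt d}(\Phi_j(\xi_l))\big)\qquad\text{with }v_j(\xi_l)\ge\varepsilon .
$$
By density, these sets cover $Y_m$.

For fixed $j$, enlarge these fewer than $n$ balls to open balls of radius $4\sqrt d$. Whenever two balls meet, replace them by one ball that contains both and whose radius is at most the sum of their radii. We end with disjoint open balls of radius at most $4n\sqrt d$. Call their preimages under $\Phi_j$ the *pieces of color $j$*.

Each piece is open and contractible, and it contains a point with $v_j\ge\varepsilon$. By moderateness and (5.2), $b$ is bounded below on all pieces, uniformly in $m$. For large $m$, therefore, no piece meets $\partial V_m$. A piece that meets $Y_m$ then lies in $V_m$. As $V_m$ retracts onto $Y_m$, the intersection of the piece with $Y_m$ is null-homotopic in $Y_m$.

Let $U_j$ be the part of $Y_m$ covered by pieces of color $j$. These pieces are disjoint, so the restriction $H^1(Y_m)\to H^1(U_j)$ is zero. Since the open sets $U_1,\dots,U_N$ cover $Y_m$, every product of $N$ classes in $H^1(Y_m)$ vanishes. The torus has a nonzero product of $d-1$ such classes, so $N\ge d$. ∎

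## 6. Decomposition spaces as warped coorbit spaces

We turn to Theorem 3. The implication (b) $\Rightarrow$ (a) is trivial.

### 6.1. Necessity and the planar case

Assume (a). By Theorems 2.3 and 2.4, $\mathcal Q$ is weakly equivalent to $\mathcal P_\Phi$. Lemma 3.2 gives $|w|_\xi\asymp|\mathrm D\Phi(\xi)w|$. So $\Phi$ is a bi-Lipschitz map of $(D,\rho)$ onto $\mathbb R^d$, and (c) follows in every dimension.

**Lemma 6.1.** *If $d=2$ and $(D,\rho)$ is quasi-isometric to $\mathbb R^2$, then it is uniformly contractible.*

*Proof.* In this proof, balls are $\rho$-balls about a fixed point. Choose a compact connected surface $K$ with smooth boundary between the balls of radii $r$ and $r+1$. The components of $S^2\setminus K$ are the interiors of closed discs.

By the quasi-isometry, there is $r'>r+1$, independent of the center, such that any two points outside the ball of radius $r'$ are joined by a path in $D\setminus K$. All such points therefore lie in one component $U$ of $S^2\setminus K$.

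For any other component $U'$, the set $\overline{U'}\cap D$ is bounded and closed in $D$, hence compact. It is also nonempty and open in $\overline{U'}$. Thus $\overline{U'}\subset D$. So $S^2\setminus U$ is a disc lying between the balls of radii $r$ and $r'$. ∎

### 6.2. Results from topology

For (c) $\Rightarrow$ (b) we need four classical results. Let $d\ge2$ and $d\ne4$.

**(T1) Approximation** ([4] for $d\ge5$; [15, 16] for $d=2,3$). For each $\varepsilon>0$, there is an open cover $\mathcal U$ of $\mathbb R^d$ with the following property. Let $f\colon D\to\mathbb R^d$ be a proper map with a proper homotopy inverse $g$. Suppose that every track of the homotopy $fg\simeq\mathrm{id}$, and the $f$-image of every track of the homotopy $gf\simeq\mathrm{id}$, lies in a member of $\mathcal U$. Then $f$ is $\varepsilon$-close to a homeomorphism.

**(T2) Extension** (from [6, Theorem 5.1]). Let $A\subset U\subset\mathbb R^d$, with $A$ compact and $U$ open, and let $\varepsilon>0$. There is $\delta>0$ such that every embedding $e\colon U\to\mathbb R^d$ with $|e-\mathrm{id}|<\delta$ agrees on $A$ with a homeomorphism $H$ of $\mathbb R^d$ satisfying $|H-\mathrm{id}|<\varepsilon$.

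**(T3) Straightening.** Let $M$ be a smooth manifold without boundary, $A\subset M$ closed and $K\subset M$ compact.

- Let $\dim M\le3$, and let $\Sigma$ be a smooth structure that agrees with the given one near $A$. There is a compactly supported homeomorphism $H$, equal to the identity near $A$, such that $H^*\Sigma$ agrees with the given structure near $A\cup K$. This is the relative approximation theorem of Moise, Bing and Munkres; see [9, 21] and [22, Theorem 4.6].
- Let $\dim M\ge5$, and let $\Gamma$ be a *concordance relative to $A$*: a smooth structure on $M\times[0,1]$ that is the given one on $M\times0$ and the product structure near $A\times[0,1]$. There is a compactly supported homeomorphism $H$ of $M\times[0,1]$, equal to the identity on $M\times0$ and near $A\times[0,1]$, such that $H^*\Gamma$ is the product structure near $(A\cup K)\times[0,1]$ [18, Essay I, Theorem 4.1].

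**(T4) Classification** ([18, Essay IV, Theorem 10.1, and Essay V, §5] and [17]). Let $\dim M\ge5$, and let $(M,A)$ be a polyhedral pair. Consider the smooth structures that agree with the given one near $A$. Their concordance classes relative to $A$ correspond to the homotopy classes of maps $(M,A)\to(\mathrm{Top}/\mathrm O,*)$. The space $\mathrm{Top}/\mathrm O$ is simply connected and has finite homotopy groups. Concordances may be chosen to be products near both ends.

These results give no derivative bounds. We obtain such bounds by applying them to only finitely many local configurations.

Color $\mathbb Z^d$ by residues modulo $5\mathbb Z^d$, with colors $1,\dots,N=5^d$. Let $K_s$ be the union of the cubes $k+\overline W_{1/2}$ of color at most $s$. Thus $K_0=\emptyset$ and $K_N=\mathbb R^d$. The boxes $k+W_2$ of any one color are disjoint.

### 6.3. A homeomorphism of finite type

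Assume (c), and let $f_0\colon(D,\rho)\to\mathbb R^d$ be a quasi-isometry. Fix $0\le\zeta\in C_c^\infty(W_2)$ that is positive on $[0,1]^d$. Put
$$
y_\chi=[f_0(\chi(0))],\qquad f=\frac{\sum_{\chi\in\mathcal X}y_\chi\,\zeta\circ\chi^{-1}}{\sum_{\chi\in\mathcal X}\zeta\circ\chi^{-1}} .
$$
Then $f$ is a continuous, proper quasi-isometry.

Triangulate $\mathbb R^d$ and $D$ by simplices of diameter at most $1$. By uniform contractibility, a map from the boundary of a cell into a bounded subset of $D$ extends over the cell, with a uniform bound on the diameter. Working cell by cell, we obtain a continuous coarse inverse $g$ of $f$ and a homotopy $gf\simeq\mathrm{id}$ with uniformly bounded tracks. For $fg\simeq\mathrm{id}$ we use straight lines. Let $C_0$ bound the diameters of all tracks, measured in $\mathbb R^d$ as in (T1).

**Lemma 6.2.** *For each $\varepsilon\in(0,1)$, there are $\lambda\in\mathbb N$, charts $\chi_k\in\mathcal X$ and open embeddings $h_k\colon k+W_3\to D$, $k\in\mathbb Z^d$, such that $\tilde f=f/\lambda$ satisfies:*

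1. *$|\tilde f\circ h_k-\mathrm{id}|<\varepsilon$, and the image of $h_k$ contains $\tilde f^{-1}(k+W_2)$;*
2. *$|\tilde f(\chi_k(0))-k|$ is bounded, and the maps $\chi_k^{-1}h_k(k+\cdot)$ form a finite set.*

*Proof.* Let $\mathcal U$ be as in (T1). Choose a continuous nondecreasing function $m>0$ such that every closed ball with center $y$ and radius $C_0/m(|y|)$ lies in a member of $\mathcal U$. We may assume that $m$ equals an integer $\lambda$ on $[0,5\sqrt d]$.

The homeomorphism $\omega(y)=m(|y|)y$ satisfies $|\omega(y)-\omega(y')|\ge m(|y|)|y-y'|$ for $|y|\le|y'|$. So $\omega^{-1}$ maps every set of diameter at most $C_0$ into a member of $\mathcal U$. By (T1), $\omega^{-1}\circ(f-\lambda k)$ is $\varepsilon$-close to a homeomorphism $g_k$. Since $\omega(y)=\lambda y$ on $W_5$, the maps $h_k(k+x)=g_k^{-1}(x)$ satisfy (1).

Choose $\chi_k$ with $|f(\chi_k(0))-\lambda k|$ bounded. Consider the restriction of $\tilde f\circ\chi_k-k$ to $\chi_k^{-1}(\tilde f^{-1}(k+W_4))$. This map, including its domain, is determined by the pairs $(\chi_k^{-1}\chi,\ y_\chi-\lambda k)$ for the charts $\chi$ within a fixed distance of $\chi_k$. By Lemma 3.3(3), only finitely many such maps occur.

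Choose one index $k_0$ for each of them. For every $k$ with the same map, replace $h_k(k+x)$ by $\chi_k\chi_{k_0}^{-1}h_{k_0}(k_0+x)$. This preserves (1) and gives (2). ∎

Say that a map $G$ from a periodic subset of $\mathbb R^d$ to $D$ has *finite type* if, for each $r$, the restrictions of $\chi_k^{-1}G(k+\cdot)$ to $W_r$ form a finite set. It suffices to check $r=1$, because $\chi_k^{-1}\chi_l$ takes finitely many values when $|k-l|$ is bounded.

**Proposition 6.3.** *For a suitable $\varepsilon$ in Lemma 6.2, there is a homeomorphism $G\colon\mathbb R^d\to D$ of finite type with $|\tilde f\circ G-\mathrm{id}|<1$.*

*Proof.* Put $t_s=(N+1-s)/(2N+2)$. Let $U_s$ and $U_s'$ be the open neighborhoods of $K_s$ of radii $t_s$ and $t_{s+1}$ in the maximum norm. For $k$ of color $s+1$, consider the pair
$$
A_k=\overline{U_s'}\cap(k+\overline W_{3/2})\ \subset\ U_s\cap(k+W_{7/4}).
$$
Start with $\varepsilon_N=1/10$. Choose $\varepsilon_s\le\varepsilon_{s+1}/2$ so that (T2) holds for this pair, with $2\varepsilon_s$ in place of $\delta$ and $\varepsilon_{s+1}/2$ in place of $\varepsilon$. By periodicity, these numbers depend only on $d$. Apply Lemma 6.2 with $\varepsilon=\varepsilon_0$.

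We construct open embeddings $G_s\colon U_s\to D$ of finite type with $|\tilde fG_s-\mathrm{id}|<\varepsilon_s$, starting from the empty map. Given $G_s$, let $k$ have color $s+1$. The embedding $h_k^{-1}G_s$ is defined on $U_s\cap(k+W_{7/4})$ and is $2\varepsilon_s$-close to the identity. By (T2), it agrees on $A_k$ with a homeomorphism $H_k$ that is $\varepsilon_{s+1}/2$-close to the identity. Up to translation only finitely many embeddings $h_k^{-1}G_s$ occur, and we choose $H_k$ once for each.

Define $G_{s+1}=G_s$ on $U_s'$, and $G_{s+1}=h_kH_k$ on $U_{s+1}\cap(k+W_{3/2})$. These formulas are consistent and define a map of finite type on $U_{s+1}$, with $|\tilde fG_{s+1}-\mathrm{id}|<\varepsilon_{s+1}$.

Two points with the same image have distance less than $1/5$. Either both lie in $U_s'$, or one lies in $k+W_1$ for some $k$ of color $s+1$, and then both lie in $k+W_{3/2}$. In either case they coincide. So $G_{s+1}$ is an open embedding.

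The map $G=G_N$ is proper, because $\tilde fG$ is. Its image is thus open and closed in the connected set $D$, so $G$ is onto. ∎

### 6.4. Smoothing

Let $\Sigma$ be the smooth structure on $\mathbb R^d$ pulled back from $D$ by $G$. We say that a smooth structure has *finite type* if, for each $r$, its restrictions to the boxes $k+W_r$, translated by $-k$, form a finite set. We use the same term on $\mathbb R^d\times\mathbb R$, and for germs along a periodic closed set. The structure $\Sigma$ has finite type.

**Lemma 6.4.** *If $d\ge5$, there is a concordance of finite type from the standard structure to $\Sigma$.*

*Proof.* Since $\mathbb R^d$ is contractible, (T4) gives some concordance. Extend it to a structure $\Gamma_0$ on $\mathbb R^d\times\mathbb R$ that is standard near $\{t\le0\}$ and equals $\Sigma\times\mathbb R$ near $\{t\ge1\}$. Put
$$
A_s=(K_s\times\mathbb R)\cup\big(\mathbb R^d\times(\mathbb R\setminus(0,1))\big).
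$$
Then $\Gamma_0$ has finite type along $A_0$.

Suppose that $\Gamma_s$ has finite type along $A_s$. For $k$ of color $s+1$, let $M_k=(k+W_2)\times\mathbb R$. Up to translation, only finitely many germs of $\Gamma_s$ along $M_k\cap A_s$ occur. The polyhedral pair $(M_k,M_k\cap A_s)$ has the homotopy type of a finite pair. By (T4) and obstruction theory, each germ extends to $M_k$ in only finitely many ways up to relative concordance. So $\Gamma_s|_{M_k}$ is concordant, relative to $M_k\cap A_s$, to a translate $\Gamma^k$ of a structure from a fixed finite list.

Apply (T3) to this concordance and restrict to its upper end. This gives a compactly supported homeomorphism of $M_k$, equal to the identity near $A_s$, that pulls $\Gamma_s$ back to $\Gamma^k$ near $(k+\overline W_{1/2})\times[0,1]$. Doing this for all $k$ of color $s+1$ produces $\Gamma_{s+1}$. It agrees with $\Gamma_s$ near $A_s$ and has finite type along $A_{s+1}$.

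The restriction of $\Gamma_N$ to $\mathbb R^d\times[0,1]$ is the required concordance. ∎

*Proof of Theorem 3, (c) $\Rightarrow$ (b).* First let $d\in\{2,3\}$. Suppose that the current structure, initially $\Sigma$, has finite type and is standard near $K_s$. For each $k$ of color $s+1$, apply (T3) with
$$
M=k+W_2,\qquad A=M\cap K_s,\qquad K=k+\overline W_{1/2}.
$$
Choose the homeomorphism once for each of the finitely many restrictions of the structure to $M$. The pulled-back structure again has finite type, and it is standard near $K_{s+1}$. After $N$ steps it is standard everywhere.

For $d\ge5$, apply the same procedure to the concordance of Lemma 6.4, using the second part of (T3). Then restrict the resulting homeomorphism to $\mathbb R^d\times1$.

In both cases we obtain a homeomorphism $H$ of $\mathbb R^d$ that pulls $\Sigma$ back to the standard structure. It is a composition of $N$ maps, each assembled from finitely many homeomorphisms of boxes. So $H-\mathrm{id}$ is bounded, and $F=G\circ H$ is a diffeomorphism of finite type.

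Only finitely many smooth embeddings $\chi_k^{-1}F(k+\cdot)$ of $W_1$ occur. Their derivatives and inverse Jacobian matrices are bounded on $\overline W_{1/2}$, so every $\Delta_m(F)$ is bounded. For $\tau\in k+\overline W_{1/2}$, the point $F(\tau)$ is at bounded distance from $\chi_k(0)$. Therefore
$$
|\mathrm DF(\tau)w|_{F(\tau)}\asymp|S_{\chi_k}^{-1}\mathrm DF(\tau)w|\asymp|w| .
$$
After a reflection of $\mathbb R^d$, if needed, Lemma 2.1 shows that $\Phi=F^{-1}$ is a warping function. It satisfies (4.1) with $Z=D$, and Proposition 4.1 gives (b). ∎

## 7. Conclusion

Up to finite intersections, warped coorbit spaces account for all decomposition spaces over regular coverings of connected domains. The number of warping functions needed is a geometric invariant of the covering. It is at most $d+1$, it equals two for the Besov coverings when $d\ge2$, and for $d\ne4$ it equals one exactly under the conditions of Theorem 3(c).

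Two questions are not settled here. First, for $d\ge2$ the least number that works for all regular coverings is $d$ or $d+1$, and we have not determined which. Second, we do not know whether (c) implies (b) in Theorem 3 when $d=4$, where the smoothing results (T3) and (T4) are unavailable. Theorems 1 and 2 hold in that dimension as well.
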